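\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pZ}{p^{\mathbb{Z}}}

\title{Operator-valued reflection $K$-matrices for the
$U_q[\mathrm{osp}(2|2)^{(2)}]$ nineteen vertex model and its fused models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the boundary Yang-Baxter equation of the
$U_q[\mathrm{osp}(2|2)^{(2)}]$ nineteen vertex model when the entries of the
$K$-matrix lie in an arbitrary finite-dimensional associative algebra. For $q$
not a root of unity we prove that every invertible solution is, up to a central
factor, the fusion of a six-vertex solution with entries in the same algebra,
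and that the latter is unique up to a central factor. No regularity,
irreducibility or asymptotic condition is assumed. The theorem holds for all
fused models and for the XXZ model of every spin. As an application we list all
invertible solutions with Grassmann entries. They form two families, each with
two odd boundary parameters. The product of these parameters must vanish in one
family and is unconstrained in the other.
\end{abstract}

\section{The model}

The subject of this paper is the set of integrable boundaries of the
supersymmetric nineteen vertex model of Yang and Zhang \cite{YZ}, which comes
from a three-dimensional representation of $U_q[\mathrm{osp}(2|2)^{(2)}]$.
Vieira and Lima-Santos \cite{VL} found three classes of regular $K$-matrices
with complex entries for this model. Two natural kinds of boundary lie outside
that setting. A boundary carrying an impurity is described by a $K$-matrix whose
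entries are operators \cite{Sk,FS}. A boundary that creates and absorbs single
fermions, while respecting the grading, needs anticommuting entries in the odd
positions. We treat both kinds, and we do so for the whole fusion hierarchy.

The closest earlier results are the following. Inami, Odake and Zhang \cite{IOZ}
classified the complex $K$-matrices of the Zamolodchikov-Fateev model \cite{ZF}
by solving its $81$ equations (see also \cite{LS}). They observed that the
generic solution is the fusion of the six-vertex $K$-matrix of \cite{dVGR,GZ}.
For higher spins, families of complex solutions were constructed in
\cite{MN,DN,ML}. Lemarthe, Baseilhac and Gainutdinov \cite{LBG} constructed
fused operator-valued solutions of every spin. These constructions do not say
whether other solutions exist. For the \emph{rational} spin-$1$ $R$-matrix, Guay,
Regelskis and Wendlandt \cite{GRW}, building on \cite{AMR}, showed that fusion
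is an isomorphism between reflection algebras of formal series with a prescribed
leading term. Solutions with Grassmann entries are known for the small polaron
\cite{KGF} and for $\mathrm{gl}(m|n)$ models \cite{Ka}. We prove the converse of
the fusion construction for the trigonometric $R$-matrix of any spin, with no
condition on leading terms. The noncommutative statement appears to be new
already for nineteen vertices.

Let the states $1,2,3$ have parities $0,1,0$ and let $P^g$ be the graded
permutation. The Yang-Zhang matrix $P^gR(x)$ acts as $r_1$ on $|11\rangle$ and
$|33\rangle$. On each of the pairs $(|12\rangle,|21\rangle)$,
$(|23\rangle,|32\rangle)$, and on the triple
$(|13\rangle,|22\rangle,|31\rangle)$, it acts respectively as
\begin{equation}\label{YZR}
\begin{pmatrix} r_8&r_2\\ r_2&r_5\end{pmatrix},\qquad
\begin{pmatrix} r_{10}&r_9&r_3\\ -r_9&-r_4&-r_6\\ r_3&r_6&r_7\end{pmatrix},
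\end{equation}
where, in the notation of \cite{VL},
\begin{gather*}
r_1=q^2x-1,\qquad r_2=q(x-1),\qquad r_3=\frac{q(q+x)(x-1)}{qx+1},\qquad
r_5=q^2-1,\\
r_6=-\frac{q^{1/2}(q^2-1)(x-1)}{qx+1},\qquad r_7=\frac{(q-1)(q+1)^2}{qx+1},\\
r_4=r_2-xr_7,\qquad r_8=xr_5,\qquad r_9=xr_6,\qquad r_{10}=x^2r_7 .
\end{gather*}
The graded reflection equation is
\begin{equation}\label{gRE}
R_{12}(x/y)K_1(x)R_{21}(xy)K_2(y)=K_2(y)R_{12}(xy)K_1(x)R_{21}(x/y),
\end{equation}
with $R_{21}=P^gR_{12}P^g$, $K_1=K\otimes I$ and $K_2=P^gK_1P^g$. Entries of $K$
are multiplied in the order written. (Putting the grading signs in $K_1$ instead
of $K_2$ amounts to $q^{1/2}\to-q^{1/2}$.)

Throughout, $q\ne0$ is not a root of unity and $p^2=-q$. A \emph{solution} is a
matrix with entries in a finite-dimensional unital associative complex algebra,
meromorphic on some domain of $\C^\times$ and invertible for generic $x$. Here
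\emph{generic} means outside a countable set. Regular $K$-matrices, for which
$K(1)=I$, are automatically invertible in this sense.

We now recall the fusion procedure. Let $S=\C^2$ have basis $e_0,e_1$. The
six-vertex matrix $\check r(x)$ fixes $e_0e_0$ and $e_1e_1$, and acts on
$(e_0e_1,e_1e_0)$ as
\begin{equation}\label{six}
\frac1{p^2x-1}\begin{pmatrix}(p^2-1)x&p(x-1)\\ p(x-1)&p^2-1\end{pmatrix}.
\end{equation}
It obeys the Yang-Baxter (YB) equation, commutes with $U_p(\mathrm{sl}_2)$, and
satisfies $\check r(1)=1$ and $\check r(x)\check r(1/x)=1$. A subscript $i$ on
such a matrix refers to the factors $i,i+1$. Let $V_m\subset S^{\otimes m}$ be
the subspace fixed by all $\check r_i(x)$. It is the module of spin $m/2$. It has
a basis $v_0,\dots,v_m$ in which $v_i$ contains every word with $i$ letters
$e_1$, each with a nonzero coefficient.

We write $S(a)$ for $S$ carrying the label $a\in\C^\times$, and
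\[
V_m(a)\subset S(ap^{m-1})\otimes S(ap^{m-3})\otimes\dots\otimes S(ap^{1-m}).
\]
A \emph{line} is a tensor product of such spaces. For lines $X,Y$, the crossing
$\check R_{X,Y}:X\otimes Y\to Y\otimes X$ moves each factor of $X$ through each
factor of $Y$ by means of
$\check r(b/a):S(a)\otimes S(b)\to S(b)\otimes S(a)$. Crossings are well defined,
rational in the labels, and satisfy the YB equation and
$\check R_{Y,X}\check R_{X,Y}=1$ \cite{KRS}. Moreover
$\check R_{V_m(a),V_m(b)}=\check R^{(m)}(b/a)$, where \cite{Ji}
\begin{equation}\label{spec}
\check R^{(m)}(x)=\sum_{l=0}^m\ \prod_{i=l+1}^m\frac{p^{2i}-x}{p^{2i}x-1}\;P_l
\end{equation}
and $P_l$ projects $V_m\otimes V_m$ on spin $l$. We denote by $\RE_m$ the equation
\begin{equation}\label{RE}
\check R^{(m)}(x/y)K_1(x)\check R^{(m)}(xy)K_1(y)
=K_1(y)\check R^{(m)}(xy)K_1(x)\check R^{(m)}(x/y).
\end{equation}
For a solution $K$ of $\RE_m$, define recursively on $V_m^{\otimes j}$
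\begin{equation}\label{multi}
K(x_1,\dots,x_j)=\bigl(K(x_2,\dots,x_j)\otimes1\bigr)\,
\check R^{(m)}_{j-1}(x_1x_j)\cdots\check R^{(m)}_1(x_1x_2)\,K_1(x_1).
\end{equation}
The YB and reflection equations give
\begin{equation}\label{exch}
\check R^{(m)}_{j-i}(x_{i+1}/x_i)\,K(\dots,x_i,x_{i+1},\dots)
=K(\dots,x_{i+1},x_i,\dots)\,\check R^{(m)}_i(x_{i+1}/x_i).
\end{equation}
Since $\check R^{(m)}(p^{2m})=P_m$, it follows that
\begin{equation}\label{fus}
K^{[j]}(x)=K\bigl(xp^{(j-1)m},xp^{(j-3)m},\dots,xp^{(1-j)m}\bigr)\big|_{V_{jm}}
\end{equation}
is well defined, and $j^2$ applications of \eqref{exch} show that it solves
$\RE_{jm}$. This is the fusion of $K$-matrices \cite{MN,LBG}. It does not
require the entries to commute.

The Yang-Zhang model is the case $m=2$. Put $\omega=(1+p^2)^{1/2}$ and identify
the states $1,2,3$ with the basis
\begin{equation}\label{basis}
e_0e_0,\qquad \omega^{-1}(p\,e_0e_1+e_1e_0),\qquad e_1e_1
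\end{equation}
of $V_2$. With $G_\pm=\diag(1,\pm g,1)$ and $g^2=-p\,q^{-1/2}$, we have
\begin{equation}\label{gauge}
P^gR(x)=r_1(x)\,(G_+\otimes G_-)\,\check R^{(2)}(x)\,(G_+\otimes G_-)^{-1}.
\end{equation}
Indeed, after the conjugation is undone, the $2\times2$ block in \eqref{YZR} has
eigenvectors $(p^2,1)$ and $(1,-p^2)$, of spins $2$ and $1$. The $3\times3$ block
has eigenvectors $(p^3,1+p^2,p^{-1})$, $(p,1-p^2,-p)$ and $(p^{-1},-1,p)$, of
spins $2,1,0$. The eigenvalues are $r_1$ times those of \eqref{spec}. This is a
matrix form of the known relation between $U_q[\mathrm{osp}(2|2)^{(2)}]$ and
quantum affine $\mathrm{sl}_2$ \cite{KLT}.

Conjugating \eqref{gRE} by $P^g$, we see that \emph{$K$ solves \eqref{gRE} if and
only if $G_+^{-1}KG_+$ solves $\RE_2$.} Since $g$ may be replaced by $-g$,
conjugation by $G_+\otimes G_-\otimes G_+\otimes\cdots$ matches the two
$R$-matrices on all neighbouring pairs at once. Hence the $j$-fold fusion of the
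Yang-Zhang model, with $2j+1$ states per bond, leads in the same way to $\RE_{2j}$.

\section{The reflection \emph{K}-matrices}

Our main result is that fusion can be inverted.

\begin{theorem}\label{main}
Let $K$ be a solution of $\RE_n$, $n\ge2$. Let $A$ be the unital algebra generated
by the values of its entries, and let $Z$ be the centre of $A$. There are a
rational solution $k$ of $\RE_1$ with entries in $A$, and a meromorphic function
$f$ with values in $Z$, such that
\[
K(x)=f(x)\,k^{[n]}(x).
\]
The matrix $k$ is unique up to a rational factor with values in $Z$.
\end{theorem}

Conversely, every such product with $f$ invertible is a solution. In particular,
the solutions of \eqref{gRE} are exactly the matrices
\[
K(x)=f(x)\,G_+\bigl[k_1(x/p)\,\check r(x^2)\,k_1(px)\bigr]_{V_2}G_+^{-1},
\]
where $k$ is a rational six-vertex solution and $f$ is invertible and central.
For commuting or supercommuting entries this gives an explicit list.

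\begin{theorem}\label{list}
(a) Over a finite-dimensional commutative local algebra, such as $\C$, the
solutions of $\RE_n$ are the matrices $f\,k^{[n]}$ with $f$ invertible and $k$ of
type I, given by \eqref{typeI}.

(b) Let $n$ be even and let $\Lambda$ be a finite-dimensional supercommutative
local algebra, such as a Grassmann algebra. The solutions of $\RE_n$ with
$K_{ij}\in\Lambda$ of parity $i+j$ are the matrices $f\,k^{[n]}$ with $f$ even and
invertible and $k$ of type II or III, given by \eqref{typeII} and \eqref{typeIII}.
\end{theorem}

We regard a $K$-matrix as an intertwiner for the algebra generated by its own
entries. This point of view is due to Delius and MacKay \cite{DM}; see also
\cite{DN,AV}. The difficulty is that fusing integer spins never produces spin
$1/2$. It does produce pairs of spin-$1/2$ particles at special distances, and we
continue these pairs to generic distances. Separating the two particles gives a
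reflection that may change the boundary. The last step shows that it does not.

\subsection{Dressed boundaries}

Fix $n\ge2$ and put $V=V_n$. A \emph{boundary} is a finite-dimensional space $M$
with a solution $K_M(x)\in\End(M\otimes V)$ of $\RE_n$. Let $A_M\subset\End M$ be
the unital algebra generated by its entries. Morphisms are linear maps that
intertwine the entries. Invariant subspaces, quotients and direct sums of
boundaries are boundaries. For a line $X$, Sklyanin's dressing \cite{Sk}
\begin{equation}\label{dress}
K_{M\otimes X}(x)=\check R_{V(1/x),X}\,K_M(x)\,\check R_{X,V(x)}
\end{equation}
makes $M\otimes X$ a boundary. If $\phi$ is a morphism, so is $\phi\otimes1_X$.
The YB equation says that $1\otimes\check R_{X,Y}$ is a morphism. The reflection
equation says that
\[
K_M(y):M\otimes V(y)\longrightarrow M\otimes V(1/y)
\]
is a morphism. Hence the operators \eqref{multi} and \eqref{fus} are morphisms too.

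For rational $K_M$, call $y$ \emph{admissible for $M$} if $y^2\notin\pZ$ and $K_M$
is finite and invertible at every point of $y^{\pm1}\pZ$. A generic $y$ is
admissible. Admissibility passes to subquotients of $M$. It also passes to
$M\otimes X$ when no label of $X$ lies in $y^{\pm1}\pZ$.

Let $\epsilon:V_m(pa)\otimes V_m(a/p)\to\C$ be the invariant pairing. It is
nonzero on $v_i\otimes v_j$ exactly when $i+j=m$. The residue of \eqref{spec} at
$x=p^{-2}$ is a nonzero multiple of $P_0$, so by the YB equation a crossing with
$S(b)$ preserves $\ker\epsilon$. The operator induced on $S$ commutes with
$U_p(\mathrm{sl}_2)$, and is therefore a scalar. Evaluating on
$v_m\otimes v_0\otimes e_0$ gives a telescoping product, and we find
\begin{equation}\label{sing}
(1\otimes\epsilon)\,\check R_{V_m(pa)\otimes V_m(a/p),\,S(b)}
=\chi_m(b/a)\,(\epsilon\otimes1),\qquad
\chi_m(u)=\frac{u-p^m}{p^mu-1}=\frac1{\chi_m(1/u)} .
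\end{equation}
Thus contracting such a pair, anywhere in a line, intertwines the dressed
$K$-matrices up to the scalar
\begin{equation}\label{eta}
\eta_{m,a}(x)=\prod_{i=1}^n\chi_m(x_i/a)\,\chi_m(x_ia)=\eta_{m,1/a}(x),
\qquad x_i=xp^{n+1-2i}.
\end{equation}

\begin{lemma}\label{pair}
Let $N=jn$ with $j\geq1$, and put
\[
X_t=S(t)\otimes S(tp^{-2N-2}),\qquad \bar X_t=S(p^{2N+2}/t)\otimes S(1/t).
\]
For each rational boundary $M$ there is a rational function
$\Phi_M(t)\in A_M\otimes\End(S\otimes S)$ which, for every admissible $t$, is an
isomorphism $M\otimes X_t\to M\otimes\bar X_t$. For every line $Y$, the function
$\Phi_{M\otimes Y}(t)$ equals $\check R_{\bar X_t,Y}\,\Phi_M(t)\,\check R_{Y,X_t}$
up to a nonzero scalar function.
\end{lemma}

\begin{proof}
Put $a=tp^{1-N}$ and $b=ap^{-4}$. Then
\[
V_N(a)\otimes V_N(b)\subset
S(t)\otimes V_{N-1}(ap^{-1})\otimes V_{N-1}(ap^{-3})\otimes S(tp^{-2N-2}).
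\]
Contracting the two middle factors gives a $U_p(\mathrm{sl}_2)$-linear map
$\pi:V_N(a)\otimes V_N(b)\to X_t$. (This quotient occurs in \cite{CP}.) It sends
$v_0\otimes v_{N-1}$, $v_0\otimes v_N$, $v_N\otimes v_0$ and $v_N\otimes v_1$ to
nonzero multiples of the four basis vectors, so it is onto. Its kernel is
therefore the sum of the components of spin at least $2$. By \eqref{spec}, this
is the kernel of the residue of $\check R^{(N)}$ at $p^{-4}$. The same linear map
sends $V_N(1/b)\otimes V_N(1/a)$ onto $\bar X_t$.

For admissible $t$, the operator
\[
\Psi_M=K^{[j]}_M(a,b):M\otimes V_N(a)\otimes V_N(b)\longrightarrow
M\otimes V_N(1/b)\otimes V_N(1/a)
\]
is an isomorphism, because each of its factors is finite and invertible. Taking
the residue of $\RE_N$ at $b/a=p^{-4}$ shows that $\Psi_M$ preserves
$M\otimes\ker\pi$. Let $\Phi_M(t)$ be the operator induced on the quotient. The
contracted pairs in the source and the target are centred at $ap^{-2}$ and at its
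inverse. Their scalars \eqref{eta} agree, so $\Phi_M(t)$ is a morphism.

Finally, the YB equation shows that $\Psi_{M\otimes Y}$ is $\Psi_M$ preceded and
followed by the crossing with $Y$. By \eqref{sing}, $\pi$ commutes with these
crossings up to scalars. This gives the last assertion.
\end{proof}

\begin{lemma}\label{full}
(a) For every boundary $M$ and generic $y$ in the domain of $K_M$, we have
$A_{M\otimes V(y)}=A_M\otimes\End V$.

(b) If $M$ is rational and $y$ is admissible, then
$A_{M\otimes S(y)}=A_M\otimes\End S$.
\end{lemma}

\begin{proof}
Call $\check R\in\End Y\otimes\End Y$ \emph{full} if applying linear functionals
to its second factor produces all of $\End Y$. Equivalently, the partial transpose
of $P\check R$ is invertible, where $P$ is the ordinary flip. From \eqref{six},
$\check r(u)$ is full for $u\notin\{1,p^{-2},p^{-4}\}$, since
\[
(p^2u-1)^2-(p^2-1)^2u=(p^4u-1)(u-1).
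\]
A crossing of tensor powers of $S$ built from full factors is full, by
$(R_{13}R_{23})^{t_3}=R_{23}^{t_3}R_{13}^{t_3}$. Also $\check R^{(n)}(u)$ is full
for generic $u$, because at $u=0$ the partial transpose is triangular with powers
of $p$ on the diagonal.

(a) At $x=y$, the matrix \eqref{dress} for $X=V(y)$ equals
$\check R^{(n)}(y^2)K_M(y)$. Hence $(1\otimes\rho)K_M(y)\in A_{M\otimes V(y)}$ for
every $\rho\in\End V$. Taking $\rho=1$ shows that this finite-dimensional algebra
contains $K_M(y)$, and therefore its inverse. So it contains $1\otimes\End V$. The
crossings can now be removed from \eqref{dress}, so it also contains $A_M\otimes1$.
The opposite inclusion is clear.

(b) Use Lemma~\ref{pair} with $N=n$ and $Y=X_y$. The function
$\check R_{\bar X_t,Y}\Phi_M(t)\check R_{Y,X_t}$ has entries in $A_{M\otimes Y}$ and
is finite at $t=y$. At that point $\check R_{Y,Y}=1$. The crossing
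$\check R_{\bar X_y,Y}$ is full, since its arguments lie in $y^2\pZ$. As in (a),
we obtain
\[
1\otimes\End Y\subset A_{M\otimes Y}\subset A_{M\otimes S(y)}\otimes\End S .
\]
Thus $1\otimes\End S\subset A_{M\otimes S(y)}$, and we finish as in (a).
\end{proof}

It follows that, for admissible $y$, every invariant subspace of $M\otimes S(y)$
is $M_0\otimes S(y)$ with $M_0$ invariant. Applying the lemma to $M\oplus M'$, we
also get a \emph{cancellation rule}: if $y$ is admissible for $M$ and $M'$, every
morphism $M\otimes S(y)\to M'\otimes S(y)$ is $\phi\otimes1$ for a morphism
$\phi:M\to M'$. The same rule holds for $V(y)$ with generic $y$.

\subsection{Reflection of a single spin $1/2$}\label{single}

We begin the proof of Theorem~\ref{main}. Let $W=A$, with the entries of $K$
acting by left multiplication. All boundaries used in the proof will be right
$A$-modules, and all their morphisms will be $A$-linear. The consequences of
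Lemma~\ref{full} respect this structure. The $A$-linear operators on $W$ are the
left multiplications, so the endomorphism algebra of the boundary $W$ is $Z$.

We shall use twice the following fact. If a homogeneous linear system with
coefficients polynomial in $y$ has an invertible matrix solution for infinitely
many $y$, then it has a generically invertible rational solution. The reason is
that, for all but finitely many $y$, its solution space is the specialization of
the solution space over $\C(y)$.

Apply this to the equations for a morphism $W\otimes V(y)\to W\otimes V(1/y)$.
They are polynomial in $y$ after clearing denominators, and $K(y)$ solves them.
Let $K^0(y)$ be an invertible rational solution of them. By Lemma~\ref{full}(a),
$K^0(y)^{-1}K(y)\in Z$, so $K^0$ solves $\RE_n$. Its entries generate a subalgebra
$A^0$ which together with $Z$ generates $A$, so the centre of $A^0$ lies in $Z$.
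For the existence statement we may therefore assume that $K$ is rational.

Consider the set of $(y,z)\in(\C^\times)^2$ for which
\begin{equation}\label{two}
W\otimes S(y)\otimes S(z)\cong W\otimes S(1/z)\otimes S(1/y).
\end{equation}
It is the projection of the variety of triples $(y,z,\Phi)$ with $\Phi$ an
invertible intertwiner, so it is constructible by Chevalley's theorem. By
Lemma~\ref{pair}, it contains the generic points of each of the infinitely many
distinct curves $z=yp^{-2jn-2}$. It is thus Zariski dense, and so it contains a
nonempty Zariski open set $\mathcal U$.

Choose $(y_0,z_0)\in\mathcal U$ with $z_0$ admissible for $W$ and
$y_0\notin z_0^{\pm1}\pZ$. Put $y_*=p^{-2}/y_0$ and
$Q=W\otimes S(y_0)\otimes S(y_*)$. Use in turn a crossing, the isomorphism
\eqref{two} and the contraction $\epsilon$:
\begin{align*}
Q\otimes S(z_0)&\cong W\otimes S(y_0)\otimes S(z_0)\otimes S(y_*)\\
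&\cong W\otimes S(1/z_0)\otimes S(1/y_0)\otimes S(y_*)
\longrightarrow W\otimes S(1/z_0).
\end{align*}
This is a surjective morphism once $K_Q$ is divided by $\eta_{1,1/(py_0)}$. The
zeros and poles of that scalar lie in $y_0^{\pm1}\pZ$, so $z_0$ is still admissible
for $Q$. The kernel is therefore $Q_0\otimes S(z_0)$ with $Q_0$ invariant. The
boundary $W'=Q/Q_0$ satisfies
\begin{equation}\label{Wp}
W'\otimes S(z_0)\cong W\otimes S(1/z_0).
\end{equation}
By the cancellation rule, its endomorphism algebra is also $Z$, acting from the right.

For generic $y$ we have $(y,z_0)\in\mathcal U$. A crossing, \eqref{Wp} and
\eqref{two} then give
\[
W'\otimes S(1/y)\otimes S(z_0)\cong W\otimes S(1/z_0)\otimes S(1/y)
\cong W\otimes S(y)\otimes S(z_0).
\]
Cancelling $S(z_0)$ yields $W\otimes S(y)\cong W'\otimes S(1/y)$, and the same
holds with $y$ replaced by $1/y$. Grade $\widetilde W=W\oplus W'$ by declaring $W$
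even and $W'$ odd. By the fact on linear systems, there is a rational family of
odd isomorphisms
\begin{equation}\label{kappa}
\kappa(y):\widetilde W\otimes S(y)\longrightarrow\widetilde W\otimes S(1/y).
\end{equation}

\subsection{The six-vertex reflection equation}\label{cocycle}

We show that $\kappa$ can be normalized so that it solves $\RE_1$. The even
endomorphisms of $\widetilde W$ form the algebra $Z\times Z$. We denote the exchange
of its two components by a bar, so that $\zeta\kappa=\kappa\bar\zeta$ for
$\zeta\in Z\times Z$. Define $\kappa(y_1,\dots,y_j)$ by \eqref{multi}. The two
sides of $\RE_1$ are even isomorphisms between the same boundaries. Two uses of
the cancellation rule give
\begin{equation}\label{proj}
\check r(z/y)\,\kappa(y,z)=\kappa(z,y)\,\check r(z/y)\,\zeta(y,z)
\end{equation}
for a rational function $\zeta=(\zeta_0,\zeta_1)$ with values in $Z\times Z$.

The functions $\zeta$ and $\zeta^{-1}$ are the $(e_0e_0,e_0e_0)$ entries of
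$\kappa(z,y)^{-1}\check r(z/y)\kappa(y,z)$ and
$\kappa(z,y)\check r(z/y)\kappa(y,z)^{-1}$. So both are finite at generic points of
the curves $z=y$ and $z=p^2y$. On the first curve, $\zeta(y,y)=1$. On the second,
$\check r(p^2)$ has image $\ker\epsilon$, so \eqref{proj} shows that
$\kappa(py,y/p)$ preserves $\widetilde W\otimes\ker\epsilon$. Hence
\[
\epsilon\,\kappa(py,y/p)=\Delta(y)\,\epsilon .
\]
By \eqref{eta}, $\Delta(y)$ is an even automorphism of $\widetilde W$, so it lies
in $Z\times Z$.

Applying \eqref{proj} twice, together with the YB equation, gives
\[
\check r_2(z/y_1)\,\check r_1(z/y_2)\,\kappa(y_1,y_2,z)
=\kappa(z,y_1,y_2)\,\check r_1(z/y_1)\,\check r_2(z/y_2)\,
\zeta(y_1,z)\,\bar\zeta(y_2,z).
\]
The bar appears because $\zeta(y_2,z)$ passes through $\kappa(y_1)$. Set $y_1=py$,
$y_2=y/p$, and contract the first two outgoing factors. By \eqref{sing}, the
crossings contribute $\chi_1(yz)\chi_1(z/y)$ to each side. What remains is
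$\kappa(z)\Delta(y)=\Delta(y)\kappa(z)\zeta(py,z)\bar\zeta(y/p,z)$, that is,
\begin{equation}\label{diff}
\zeta(py,z)\,\bar\zeta(y/p,z)=\Delta(y)\,\bar\Delta(y)^{-1}.
\end{equation}
The right side does not depend on $z$. Using \eqref{diff} at $py$ and its bar at
$y/p$, we find that $\zeta(p^2y,z)\,\zeta(p^{-2}y,z)^{-1}$ does not depend on $z$.

Multiplying the component $W'\to W$ of $\kappa(y)$ by an invertible $h(y)\in Z$
multiplies $\zeta_0(y,z)$ by $h(z)h(y)^{-1}$. Fix a generic $z_1$ and take
$h(y)=\zeta_0(y,z_1)$. After this change, $\zeta_0(y,z_1)=1$ for all $y$. The
previous paragraph then gives $\zeta_0(p^4y,z)=\zeta_0(y,z)$. A rational function
with this period is constant in $y$, so $\zeta_0(y,z)=\zeta_0(z,z)=1$. Now
\eqref{diff} shows that $\zeta_1(y,z)$ is independent of $z$, so $\zeta_1=1$ as
well. Thus $\kappa$ solves $\RE_1$.

The fused matrix $\kappa^{[n]}(y)$ and the matrix $K_{\widetilde W}(y)$ are both
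isomorphisms $\widetilde W\otimes V(y)\to\widetilde W\otimes V(1/y)$. By
Lemma~\ref{full}(a),
\begin{equation}\label{compare}
K_{\widetilde W}(y)=\kappa^{[n]}(y)\,e(y),
\end{equation}
where $e(y)$ is an automorphism of $\widetilde W$ with the parity of $n$.

\subsection{Return to the original boundary}

It remains to replace $\kappa$, which exchanges $W$ and $W'$, by a solution acting
on $W$ alone. For even $n$, which includes the nineteen vertex model, we need the
following lemma.

\begin{lemma}\label{sign}
Let the entries of a rational solution $\kappa$ of $\RE_1$ generate a
finite-dimensional algebra $B$. Suppose that $B$ has an automorphism $\sigma$ with
$\sigma(\kappa)=-\kappa$. Then $B$ has a central element $J$ with $J^2=1$ and
$\sigma(J)=-J$.
\end{lemma}

\begin{proof}
Put $\Gamma=\diag(1,y^{1/2})$ and $H=\diag(1,p,p,1)$. On any nonzero
finite-dimensional $B$-module $L$, expand
\[
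\Gamma^{-1}\kappa(y)\Gamma^{-1}=y^{d}\bigl(\lambda+O(y^{-1/2})\bigr),
\qquad y\to\infty,\quad\lambda\neq0 .
\]
By \eqref{six}, $\Gamma_2\check r(x/y)\Gamma_1^{-1}$ and
$\Gamma_1^{-1}\check r(x/y)\Gamma_2$ tend to $PH$. Likewise
$\Gamma_1\check r(xy)\Gamma_2^{-1}$ and $\Gamma_2^{-1}\check r(xy)\Gamma_1$ tend to
$PH^{-1}$. The leading term of $\RE_1$ is therefore
$\lambda_1H^{-1}\kappa_2(x)H=H\kappa_2(x)H^{-1}\lambda_1$, or
\begin{equation}\label{normal}
\lambda_{ab}\,\kappa_{ij}(x)=p^{2(1-a-b)(i-j)}\,\kappa_{ij}(x)\,\lambda_{ab},
\qquad a,b,i,j\in\{0,1\}.
\end{equation}
So the sum of the generalized eigenspaces of $\lambda_{ab}$ over one
$\pZ$-orbit in $\C$ is a submodule. If $L$ is indecomposable, the spectrum of
$\lambda_{ab}$ lies in a single orbit $\tau_{ab}$, possibly $\{0\}$. If $L$ is
simple, an operator obeying \eqref{normal} is zero or invertible. We call
$(d,(\tau_{ab}))$ the \emph{signature} of the simple module $L$. At least one of
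its orbits is nonzero.

We claim that simple modules $L,L'$ have the same signature whenever there is a
non-split extension $0\to L\to M\to L'\to0$. Consider the operators $\lambda_{ab}$
of the indecomposable module $M$. They preserve $L$. If one of them is not
nilpotent, it is invertible. Then $L$, $M$ and $L'$ have the same exponent $d$ and
the same orbits. If all are nilpotent, they vanish on $L$ and on $L'$. A nonzero
one then induces a nonzero map $L'\to L$ obeying \eqref{normal}, which is bijective
by simplicity. The entries of $\kappa$ on $L$ and on $L'$ are thus simultaneously
conjugate, up to powers of $p$. Again the signatures agree.

Two simple modules of one block are joined by a chain of non-split extensions, so
the signature is constant on blocks. Twisting by $\sigma$ replaces $\tau_{ab}$ by
$-\tau_{ab}$. This changes the signature, because $-1\notin\pZ$. Hence the
involution $\sigma$ fixes no primitive central idempotent of $B$. Choose one
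idempotent $E$ from each $\sigma$-orbit and put $J=\sum_E(E-\sigma(E))$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $n$ be even. Apply Lemma~\ref{sign} to \eqref{kappa}, with $\sigma$ the
conjugation by the parity operator of $\widetilde W$. The element $J$ is odd and
$A$-linear, and it commutes with $\kappa$. So $J\kappa$ is an even $A$-linear
solution of $\RE_1$. Its restriction $k$ to $W$ has entries in $A$. Since $J^n=1$,
we have $k^{[n]}=\kappa^{[n]}|_W$. Restricting \eqref{compare} to $W$ gives
$K=f\,k^{[n]}$ with $f=e|_W\in Z$.

Let $n$ be odd. Then $e(y)$ is odd, so $W'\cong W$. Repeat Section~\ref{cocycle}
with $W'=W$ and with the two components of $\kappa$ equal to one matrix $k$. Now
$\bar\zeta=\zeta$ and $\bar\Delta=\Delta$, so \eqref{diff} reads
$\zeta(py,z)\zeta(y/p,z)=1$. This gives the period $p^4$, and hence $\zeta=1$,
without any rescaling. So $k$ solves $\RE_1$, and Lemma~\ref{full}(a) gives
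$K=f\,k^{[n]}$.

For uniqueness, suppose that also $K=\tilde f\,\tilde k^{[n]}$. By \eqref{exch},
both $k(y)$ and $\tilde k(y)$ are isomorphisms $W\otimes S(y)\to W\otimes S(1/y)$.
Apply Lemma~\ref{full}(b) to the rational normalization $K^0$ of
Section~\ref{single}. It shows that $k(y)^{-1}\tilde k(y)\in A\otimes\End S$
commutes with $A^0\otimes\End S$. Since $A^0$ and $Z$ generate $A$, this element
lies in $Z$.
\end{proof}

\subsection{The type I solution}

We turn to Theorem~\ref{list}. By Theorem~\ref{main}, it is enough to solve $\RE_1$.
Any rational $2\times2$ matrix can be written as
\begin{equation}\label{param}
k(x)=\begin{pmatrix}a&b\\ c&d\end{pmatrix}
=\begin{pmatrix}\alpha+\beta x&\mu(x^2-1)\\ \nu(x^2-1)&\alpha x^2+\beta x\end{pmatrix},
\end{equation}
where $\alpha,\beta,\mu,\nu$ are rational functions of $x$. A prime will mean
evaluation at $y$. Put $s=x/y$, $t=xy$, $\gamma=p^2-1$, $w_u=p^2u-1$ and
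$z_u=p(u-1)$. Eight of the sixteen components of $\RE_1$ are
\begin{gather}
bb'=b'b,\qquad cc'=c'c,\label{E1}\\
w_t[a,a']+\gamma(bc'-b'c)=0,\label{E2}\\
w_t[d,d']+\gamma t(cb'-c'b)=0,\label{E3}\\
\gamma s\bigl(\gamma t[a,a']+w_t(bc'-b'c)\bigr)+z_sz_t[d,a']=0,\label{E4}\\
\gamma\bigl(\gamma[d,d']+w_t(cb'-c'b)\bigr)+z_sz_t[a,d']=0,\label{E5}\\
\gamma z_t(s\,ad'-a'd)+\gamma z_s(dd'-t\,a'a)+z_sw_t(cb'-b'c)=0,\label{E6}\\
\gamma z_t(da'-s\,d'a)+\gamma z_s(t\,aa'-d'd)+z_sw_t(bc'-c'b)=0.\label{E7}
\end{gather}
The other eight, which we call \emph{mixed}, are bilinear in $(a,d)$ and $(b,c)$.
In every case below, $a$ and $d$ commute with $b$ and $c$. Four of the mixed
equations are then
\begin{align*}
x(y^2-1)\,a'b&=b'\,[\,x(xy-1)a+(x-y)d\,],\\
x(y^2-1)\,d'b&=y\,b'\,[\,x(x-y)a+(xy-1)d\,],
\end{align*}
and the same two with $c$ in place of $b$. In terms of \eqref{param}, they say
\begin{equation}\label{mixed}
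\mu\alpha'=\mu'\alpha,\qquad\mu\beta'=\mu'\beta,\qquad
\nu\alpha'=\nu'\alpha,\qquad\nu\beta'=\nu'\beta .
\end{equation}
If $a$ and $d$ are central, \eqref{E6} becomes
\begin{equation}\label{diag}
\gamma(\alpha\beta'-\beta\alpha')=\bigl(\xi(x)-\xi(y)\bigr)(\nu\mu'-\mu'\nu),
\qquad\xi(x)=p^2x+x^{-1}.
\end{equation}

Suppose first that the entries lie in a commutative local algebra. Then
\eqref{E2}, \eqref{mixed} and \eqref{diag} say that all $2\times2$ minors of the
rows $(\alpha,\beta,\mu,\nu)$ and $(\alpha',\beta',\mu',\nu')$ vanish. One of the
four functions is invertible, and after dividing by it all four are constant.
Conversely, \eqref{param} with constant coefficients satisfies $\RE_1$ identically
in commuting parameters \cite{dVGR,GZ}. This gives the type I solution:
\begin{equation}\label{typeI}
k\text{ as in \eqref{param}},\qquad\alpha,\beta,\mu,\nu\text{ constant},\qquad
\text{one of }\alpha,\ \beta,\ \mu\nu\text{ invertible}.
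\end{equation}
The last condition is the invertibility of $k$. This proves Theorem~\ref{list}(a).

For the nineteen vertex model, put $u=x^2$, $a_\pm=a(p^{\pm1}x)$ and
$d_\pm=d(p^{\pm1}x)$. In the basis \eqref{basis}, the matrix $k^{[2]}(x)$ is
\begin{equation}\label{three}
{\small\begin{pmatrix}
a_-a_++(1-p^{-2})(u-p^2)\mu\nu&\omega(u-1)a_-\mu&p^{-1}(u-1)(u-p^2)\mu^2\\
\omega(u-1)a_-\nu&p^2a_-d_-+(u-p^{-2})(u-p^2)\mu\nu&p\,\omega(u-1)d_-\mu\\
p^{-1}(u-1)(u-p^2)\nu^2&p\,\omega(u-1)d_-\nu&d_-d_++(1-p^{-2})u(u-p^2)\mu\nu
\end{pmatrix}}.
\end{equation}
Over $\C$ this recovers the generic family of \cite{IOZ}. After conjugation by
$G_+$, it contains the three classes of \cite{VL}. Their type I has generic
parameters, their type II has $\alpha=\beta=0$, and their type III has $\mu=\nu=0$.
It also contains the triangular and the non-regular solutions.

\subsection{The type II solution}

Now let $K$ be as in Theorem~\ref{list}(b), and let $\theta$ be the parity
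automorphism of $\Lambda$. It preserves $A$. Put $D=\diag(1,-1)$, so that
$\theta(K)=D^{\otimes n}KD^{\otimes n}$. Write $K=f\,k^{[n]}$. The solution
$D\theta(k)D$ has fusion $\theta(f)^{-1}K$. By uniqueness, $D\theta(k)D=hk$ with
$h$ central, and applying $\theta$ again gives $h\,\theta(h)=1$. So $h$ equals a
sign $\varepsilon$ modulo nilpotents. Replacing $k$ by $(1+\varepsilon h)k$, we
obtain
\[
D\theta(k)D=\varepsilon k,\qquad\varepsilon=\pm1 .
\]
As $n$ is even, either sign gives $k^{[n]}$ the parities required of $K$, and $f$
is then even. There are therefore exactly two cases.

If $\varepsilon=-1$, then $\alpha,\beta$ are odd, while $\mu,\nu$ are even and
invertible. Normalize $\mu=1$. By \eqref{mixed}, $\alpha$ and $\beta$ are constant.
Then $[a,a']=2\alpha\beta(y-x)$, and \eqref{E2} reads
\[
\nu(y)-\nu(x)=\frac{2\alpha\beta}{\gamma}\,\frac{(x-y)(p^2xy-1)}{(x^2-1)(y^2-1)} .
\]
The residue of the left side at $x=1$ is independent of $y$. That of the right
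side is $-\alpha\beta(p^2y-1)/(\gamma(y+1))$. Since $p^2\neq-1$, this forces
$\alpha\beta=0$, and $\nu$ is constant. This gives the type II solution:
\begin{equation}\label{typeII}
k\text{ as in \eqref{param}},\qquad\mu,\nu\text{ even invertible constants},\qquad
\alpha,\beta\text{ odd constants},\quad\alpha\beta=0 .
\end{equation}
Conversely, such parameters generate a commutative algebra, so \eqref{typeII} is a
solution. Its fusion for $n=2$ is again \eqref{three}. It extends the type II
matrix of \cite{VL} by two odd parameters.

\subsection{The type III solution}

If $\varepsilon=1$, then $\mu,\nu$ are odd, while $\alpha,\beta$ are even and one of
them is invertible. Normalize that one to $1$. By \eqref{mixed}, $\mu$ and $\nu$
are constant. Equations \eqref{E1}--\eqref{E5} then hold, and \eqref{E7} is the
negative of \eqref{E6}. Equation \eqref{diag} has the general solution
\[
\beta(x)=\beta_0+\frac{2\xi(x)}{\gamma}\mu\nu\quad\text{if }\alpha=\alpha_0=1,
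\qquad
\alpha(x)=\alpha_0-\frac{2\xi(x)}{\gamma}\mu\nu\quad\text{if }\beta=\beta_0=1,
\]
with $\alpha_0,\beta_0$ constant. The terms in $\mu\nu$ are annihilated by $\mu$ and
by $\nu$. They drop out of the eight mixed equations, which therefore hold as in
type I. Multiply $k$ by the even factor $(\alpha_0+\beta_0x)/a(x)$ and drop the
subscripts. This gives the type III solution:
\begin{equation}\label{typeIII}
k(x)=\begin{pmatrix}\alpha+\beta x&\mu(x^2-1)\\
\nu(x^2-1)&\alpha x^2+\beta x+\delta(x)\mu\nu\end{pmatrix},\qquad
\delta(x)=-\frac{2(x^2-1)(p^2x^2+1)}{(p^2-1)(\alpha+\beta x)} .
\end{equation}
Here $\alpha,\beta$ are even constants, not both nilpotent, and $\mu,\nu$ are
arbitrary odd constants. For $\mu\nu=0$ this has the form of the small polaron
$K$-matrix used in \cite{KGF}. The proof of Theorem~\ref{list} is complete.

For the nineteen vertex model, let $a_\pm,d_\pm$ be the polynomials used in
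\eqref{three}, and put $\delta_\pm=\delta(p^{\pm1}x)$. The fusion of
\eqref{typeIII} is the matrix \eqref{three}, whose off-diagonal corners now vanish,
plus
\[
\mu\nu\,\diag\Bigl(0,\ \frac{(u-1)\,a_-\delta_+}{p^2u-1},\
\delta_-d_++d_-\delta_+-2(1-p^{-2})\,u(u-p^2)\Bigr).
\]
After conjugation by $G_+$, it extends the diagonal matrix of \cite{VL} by two
unconstrained odd parameters.

\section{Conclusion}

We proved that the $U_q[\mathrm{osp}(2|2)^{(2)}]$ nineteen vertex model, its fused
models and the XXZ models of all spins have no invertible finite-dimensional
$K$-matrices other than those obtained by fusion from the six-vertex model. The
six-vertex solution acts on the same boundary space, and it is determined up to a
central factor. For a general algebra of entries this is a reduction to the
six-vertex reflection algebra. For commuting and for Grassmann entries it gives
the complete lists of Theorem~\ref{list}.

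We have not treated non-invertible solutions, infinite-dimensional boundary spaces
or roots of unity. Some restriction on $q$ is necessary: at $q^2=-1$ there are
invertible complex solutions \cite{IOZ} whose only nonzero off-diagonal entry is a
corner, and these are not of the form \eqref{three}.

\end{document}
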